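\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\DD{{\mathbb D}}
\def\B{{\mathcal B}}\def\N{{\mathcal N}}\def\ii{{\rm i}}
\def\spe{\operatorname{sp}}\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[A Hubbard-Masur theorem for central charges]{A Hubbard-Masur theorem for central charges in local mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the central charges of a toric Calabi-Yau threefold on its whole massless Coulomb branch, including the points where the Hori-Vafa mirror curve is singular. We show that rescaling their imaginary parts contracts almost every point, and every integral point, onto a single quiver point. When the mirror curve at that point is smooth, the imaginary parts are global coordinates outside a null set, and the integral mirror curves are in canonical bijection with a lattice of rank $2g$.
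\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Toric Calabi-Yau threefolds and their mirror curves}

Let $\Delta\subset\R^2$ be a lattice polygon with $g\geq1$ interior lattice points. A regular triangulation of $\Delta$ defines a toric Calabi-Yau Deligne-Mumford stack of dimension three. Its Hori-Vafa mirror is the family of curves
\[
Z_f=\{f=0\}\subset T=(\C^*)^2,
\]
where $f(x,y)$ is a Laurent polynomial with Newton polygon $\Delta$.

Throughout the paper we fix a \emph{boundary datum}. This is a choice of the coefficients of $f$ on $\partial\Delta$ such that the vertex coefficients have modulus one and every edge polynomial has simple roots of modulus one. Let $\B\cong\C^g$ be the space of all $f$ with these boundary coefficients. It is the Coulomb branch with vanishing real masses. For an isolated quotient singularity $\C^3/G$ it is a finite cover of the whole stringy K\"ahler moduli space, with the discriminant filled in.

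We write $C_f$ for the closure of $Z_f$ in the toric surface of $\Delta$. This curve is reduced, but it may be reducible and highly singular.

\subsection{Central charges as coordinates}

The A-brane central charge of a class $\Gamma\in H_2(T,Z_f;\Z)$ is
\[
Z_\Gamma(f)=\frac1{(2\pi\ii)^2}\int_\Gamma\Omega,\qquad \Omega=\frac{dx}x\wedge\frac{dy}y .
\]
Hosono's conjecture \cite{Hosono} identifies these functions, near a large radius limit, with Gamma series attached to K-theory classes. Han \cite{Han} proved a version of it for the dual, non-compact branes. We consider the inverse problem, which is global: which values do the central charges take, and do they determine $f$?

We have $\Im\Omega=d\eta$ for the regulator form
\[
\eta=\log|x|\,d\arg y-\log|y|\,d\arg x ,
\]
so $\Im Z_\Gamma=-(4\pi^2)^{-1}\int_{\partial\Gamma}\eta$. The periods of $\eta$ around the punctures of $Z_f$ vanish, so $\eta$ defines a class
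\[
r(f)\in H^1(C_f,\R).
\]
The loops around the punctures span $H_1(T,\R)$. Hence $r(f)$ carries the same information as the imaginary parts of all central charges.

To compare these classes for different $f$ we need preferred paths in $\B$. For $f$ near $f_0$ there is an injective specialization map $\spe:H^1(C_{f_0})\to H^1(C_f)$, which is parallel transport when $C_{f_0}$ is smooth.

\begin{definition}
A \emph{ray} is a continuous map $s\mapsto f_s$ from an open interval of $(0,\infty)$ to $\B$ such that, for every $s_0$ in the interval and all $s$ near $s_0$,
\[
r(f_s)=\frac s{s_0}\,\spe r(f_{s_0}).
\]
A point $f\in\B$ is \emph{complete} if $f=f_1$ for a ray defined on all of $(0,\infty)$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
For every polygon $\Delta$ and every boundary datum, the following hold.
\begin{enumerate}
\item There is exactly one $f_*\in\B$ at which all central charges are real.
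\item Every $f\in\B$ lies on a unique maximal ray with $f_1=f$. Almost every $f$ is complete, and so is every $f$ for which $r(f)$ is a real multiple of an integral class. If $f$ is complete, then $f_s\to f_*$ as $s\to0$.
\item Suppose that $C_{f_*}$ is smooth. Then the map
\[
\Phi(f)=\lim_{s\to0}\frac{r(f_s)}s\in H^1(C_{f_*},\R)
\]
is injective on the set of complete points, and its image has full Lebesgue measure. For every $\hbar>0$ it restricts to a bijection
\[
\{f\in\B:\ r(f)\in\hbar H^1(C_f,\Z)\}\xrightarrow{\ \sim\ }\hbar H^1(C_{f_*},\Z)\cong\Z^{2g}.
\]
\end{enumerate}
\end{theorem}

We call $f_*$ the \emph{quiver point}. In physical terms, (3) says that the Fayet-Iliopoulos parameters at the quiver point extend to coordinates on almost all of the Coulomb branch, out to the large radius regions. The bijection in (3) has no exceptional set, and singular curves are allowed on its left hand side.

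The smoothness hypothesis holds for explicit boundary data on every triangle and every trapezoid (Proposition \ref{examples}). This covers all abelian orbifolds of $\C^3$ and of the generalized conifolds that have a compact divisor.

\subsection{Relations to quadratic differentials and special geometry}

Hubbard and Masur \cite{HM} proved that a holomorphic quadratic differential is determined by its horizontal measured foliation, and that every measured foliation occurs. Integral foliations correspond to Jenkins-Strebel differentials \cite{Strebel}. Theorem \ref{main} is an analogue for mirror curves, with $r(f)$ in the role of the transverse measure.

The proof uses the function
\[
K(f)=4\pi\int_{\R^2}(R_f-h_\Delta).
\]
Here $R_f$ is the Ronkin function, the average of $\log|f|$ over the fibers of $(\log|x|,\log|y|)$, and $h_\Delta$ is the support function of $\Delta$. On the locus of smooth curves, the rays are the gradient lines of $K$ for the special K\"ahler metric (see \cite{Hitchin}), and every critical point is a local minimum.

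The difficulty lies on the discriminant, where $K$ is not smooth and the length of its gradient can tend to zero at points with $r(f)\ne0$. We show that near any curve, $K$ is the real part of a holomorphic function plus a function with a strict minimum. An induction on real slices then excludes mountain passes. A separate estimate shows that rays do not stall at the false zeros of the gradient.

\subsection{Comparison with related results}

Loci where central charges align are discussed in \cite{CC}, and Closset and Del Zotto \cite{CD} expect every toric Calabi-Yau threefold to have a quiver point. The affine structure defined by $\Im Z$ is central to the work of Kontsevich and Soibelman \cite{KS}. For local $\mathbb P^2$ its global geometry is studied in \cite{BDLP}.

Guilloux and March\'e \cite{GM} study polynomials for which $\eta$ is exact on the smooth part of $Z_f$, and prove finiteness in genus at most one. For singular curves our condition $r(f)=0$ is stronger, since it includes loops through the singular points. For the form $y\,dx$, curves whose periods all have the same phase are called Boutroux curves \cite{Bertola}. Eynard and Oukassi \cite{EO} construct them by minimizing an energy and show that they are isolated. Our existence proof follows the same variational principle. The volume under the Ronkin function was proposed by Cherkis \cite{Cherkis} as the leading part of a K\"ahler potential.

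\subsection{Future directions}

Theorem \ref{main} falls short of the best possible statement in several ways. We do not prove that every point is complete, or that $\Phi$ is a homeomorphism. The curve $C_{f_*}$ can be singular, as it is for $x+x^{-1}+y+y^{-1}$, and we do not know whether it is smooth for a generic boundary datum on every polygon. We do not treat nonzero masses or polytopes of higher dimension. Finally, our statements concern central charges only, and we do not construct stability conditions.

\subsection{Organization of the paper}

Section \ref{prelim} sets up the geometry of mirror curves and of $K$. Section \ref{asymptotic} describes the central charges near a singular curve. We prove part (1) of Theorem \ref{main} in Section \ref{quiver}, and parts (2) and (3) in Section \ref{rays}. Two elementary lemmas are deferred to the appendices.

\section{Mirror curves and their K\"ahler potential}\label{prelim}

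We write $a\lesssim b$ if $a$ is at most a positive constant times $b$.

\subsection{The symplectic surface}

Choose a smooth projective toric surface whose fan refines the normal fan of $\Delta$. The curves $C_f$ meet its boundary transversally, at points that do not depend on $f$. Every component of $C_f$ meets the boundary, so $C_f$ is reduced. By Bertini's theorem there is a nonzero polynomial $D$ on $\B$ such that $C_f$ is smooth whenever $D(f)\ne0$.

Blow up these boundary points to obtain a surface $\hat S$, and let $S\subset\hat S$ be the complement of the strict transform of the toric boundary. We regard each $C_f$ as a compact curve in $S$.

The forms $\Omega$ and $\eta$ are invariant under $SL_2(\Z)$, so we may assume that a given boundary point is $(x,y)=(0,a)$ with $|a|=1$. Near the exceptional curve, $S$ has coordinates $(x,w)$ with $y=ae^{xw}$, and
\begin{equation}\label{boundary}
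\Omega=dx\wedge dw,\qquad \eta-d\big(\log|x|\cdot\Im(xw)\big)=-\Im(w\,dx).
\end{equation}
Thus $\Omega$ is a holomorphic symplectic form on $S$. Multiply the functions $\log|x|\cdot\Im(xw)$ by cutoffs and subtract their differentials from $\eta$. This gives a smooth form $\tilde\eta$ on $S$ with $d\tilde\eta=\Im\Omega$, whose integrals over loops in $C_f$ define $r(f)$.

Let $V$ be the span of the interior monomials, which is the tangent space of $\B$. The forms $h\Omega/f$ with $h\in V$ are exactly the sections of the canonical bundle of $\hat S$ twisted by $C_f$. For smooth $C_f$, the map
\[
h\mapsto\omega_h=-\operatorname{Res}(h\Omega/f)
\]
is therefore an isomorphism from $V$ onto the holomorphic $1$-forms on $C_f$. Write $\langle\alpha,\beta\rangle=\int_{C_f}\alpha\wedge\beta$. The Hodge inner product on $H^1(C_f,\R)$ is given by $(\Im\omega,\Im\omega')=\langle\Re\omega,\Im\omega'\rangle$ for holomorphic $\omega,\omega'$. The special K\"ahler metric is $\|h\|=\|\Im\omega_h\|$. We also fix a Euclidean norm $|h|$ on $V$.

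\begin{lemma}\label{euclid}
For smooth $C_f$ with $f$ in a bounded subset of $\B$, we have $|h|\lesssim\|h\|$.
\end{lemma}
\begin{proof}
Otherwise there are $f_n\to f$ and $h_n\to h\ne0$ with $\int|\omega_{h_n}|^2\to0$. Then $h$ vanishes on the smooth part of $Z_f$, so $f$ divides $h$. This is impossible, since $h$ is supported in the interior of $\Delta$.
\end{proof}

\subsection{Local central charges}

Fix any $f_0\in\B$. Let $\N\subset S$ be a neighborhood of $C_{f_0}$ that deformation retracts onto it. Let $U$ be a ball around $f_0$ such that the curves $C_f$, $f\in U$, lie in a compact subset of $\N$. Specialization is the restriction
\[
\spe:H^1(C_{f_0})=H^1(\N)\to H^1(C_f).
\]
It is transitive under change of the base point. A nearby curve meets a Milnor ball of a singular point of $C_{f_0}$ in a connected set, because this set is a limit of Milnor fibers. Hence $H_1(C_f,\Z)\to H_1(\N,\Z)$ is surjective. It follows that $\spe$ is injective, and that $\spe\delta$ is integral if and only if $\delta$ is.

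Since $H^2(\N)=H^2(C_{f_0})$, we have $\Omega=d\alpha$ on $\N$. Normalize $\alpha$ to have zero periods on $C_{f_0}$, and put
\[
W(f)=[\alpha|_{C_f}]\in H^1(C_f,\C).
\]
The form $\tilde\eta-\Im\alpha$ is closed, so for all $f\in U$
\begin{equation}\label{rW}
r(f)=\spe r(f_0)+\Im W(f).
\end{equation}
When $f$ moves in the direction $h$, a smooth curve $C_f$ moves with a velocity $\nu$ satisfying $df(\nu)=-h$. The Gauss-Manin derivatives are therefore
\begin{equation}\label{GM}
\nabla_hW=[\iota_\nu\Omega]=\omega_h,\qquad\nabla_hr=\Im\omega_h .
\end{equation}
In particular $r$ is a local diffeomorphism near a smooth curve. It carries the Riemannian volume $\mu$ to the symplectic volume of $H^1(C_f,\R)$.

Represent $\delta\in H^1(C_{f_0},\R)$ by a closed real form $\beta$ on $\N$, and put
\[
u_\delta(f)=\int_{C_f}\alpha\wedge\beta .
\]
This function is continuous on $U$ and vanishes at $f_0$. On smooth curves it equals $\langle W,\spe\delta\rangle$, so it is holomorphic on $U$. Moving the base point changes $W$ by a specialized class and changes $u_\delta$ by a constant.

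\begin{lemma}\label{submersion}
If $\delta\ne0$, then the differential of $\Re u_\delta$ at $f_0$ is nonzero.
\end{lemma}
\begin{proof}
Let $\chi$ be supported in $\N$ and equal to $1$ near $C_{f_0}$. For smooth $C_f$ near $C_{f_0}$, Stokes' theorem shows that $du_\delta(h)$ is a fixed nonzero multiple of $\int_{\hat S}(h\Omega/f)\wedge d(\chi\beta)$. By continuity this also holds at $f_0$.

Suppose that it vanishes there for all $h$. By Serre duality, $\bar\partial(\chi\beta^{0,1})=\bar\partial\gamma$ for a $(0,1)$-form $\gamma$ with values in $\mathcal O(-C_{f_0})$. Since $H^1(\hat S,\mathcal O)=0$, we have $\chi\beta^{0,1}-\gamma=\bar\partial\varphi$ for a smooth function $\varphi$ on $\hat S$. On the normalization of $C_{f_0}$, the form $\beta-d\varphi$ is then holomorphic with exact imaginary part, hence zero. As $\varphi$ is continuous on $C_{f_0}$, this gives $\delta=0$.
\end{proof}

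\subsection{The potential}

\begin{proposition}\label{potential}
The function $K:\B\to[0,\infty)$ is finite, continuous and proper. For smooth $C_f$ we have, uniformly on $\B$,
\[
dK(h)=\langle\Re\omega_h,r(f)\rangle,\qquad\|r(f)\|^2\lesssim1+K(f).
\]
\end{proposition}
\begin{proof}
Cover $T$ by the regions $|x|,|y|\le1$ of the toric charts. On such a region, dividing $f$ by a vertex monomial gives a polynomial $F$ with $|F(0,0)|=1$, and $R_f-h_\Delta$ is the average of $\log|F|$. The polynomial $F(x,0)$ has no zeros in the open unit disc. By Jensen's formula, $R_f-h_\Delta$ is thus the average over $\arg x$ of $\sum_j\log^+|y/y_j(x)|$, where the $y_j(x)$ are the roots of $F(x,\cdot)$. The roots of $F(0,\cdot)$ are simple and of modulus one, so this sum is $O(|x|)$. By symmetry,
\[
0\le R_f-h_\Delta\lesssim\min(|x|,|y|)
\]
locally uniformly in $f$. Since $\log|f|$ varies continuously in $L^1_{loc}$, the function $K$ is finite and continuous.

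Let $\ell$ be one plus the logarithm of the largest modulus of a coefficient $c_m$ of $f$. Mahler's inequality \cite{Mahler} gives $R_f(v)\ge\log|c_m|+m\cdot v-O(1)$. Integrating over a disc of radius comparable to $\ell$, we get $\ell^3\lesssim1+K$. Hence $K$ is proper.

Next, we have $K(f)-K(f')=\frac1{4\pi}\int_S\log|f/f'|\,\Omega\wedge\bar\Omega$. This converges absolutely because $f/f'=1$ on $\hat S\setminus S$. With $\Theta=h\Omega/f$ it follows that $dK(h)=\frac1{4\pi}\Re\int\Theta\wedge\bar\Omega$. Now $\Theta\wedge\bar\Omega=-2\ii\,d(\Theta\wedge\tilde\eta)$. In Stokes' theorem, a tube around $C_f$ contributes $4\pi\langle\omega_h,r\rangle$. A tube around $\hat S\setminus S$ contributes nothing, since there $\Theta$ is holomorphic and $\tilde\eta$ has logarithmic poles with coefficients of logarithmic growth. This proves the formula for $dK$.

Finally, $\|r\|^2\le\int_{Z_f}|\eta|^2$, because by \eqref{boundary} the form $\eta-\tilde\eta$ is the differential of a $W^{1,2}$ function on $C_f$. Fix a small $\epsilon>0$. The part of $Z_f$ where a chart coordinate $x$ satisfies $|x|\le\epsilon e^{-2\ell}$ consists of discs $y=ae^{xw(x)}$ with $|d(xw)|\lesssim e^\ell|dx|$. These contribute $O(1)$. On the remaining part, $\log|x|$ and $\log|y|$ are $O(\ell)$. The integrals of $|d\arg x|^2$ and $|d\arg y|^2$ over it are also $O(\ell)$, since $x$ and $y$ have bounded degree on $Z_f$. Thus $\|r\|^2\lesssim\ell^3\lesssim1+K$.
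\end{proof}

\section{Asymptotic behavior of central charges near a singular curve}\label{asymptotic}

We keep $f_0$ fixed, and put
\[
Q=K-K(f_0)-\Re u_{r(f_0)} .
\]
The goal of this section is the following result.

\begin{theorem}\label{positivity}
We have $Q(f)>0$ for all $f\ne f_0$ sufficiently close to $f_0$.
\end{theorem}

\subsection{Charts}

A \emph{chart} at $f_0$ is a holomorphic map $\pi$ from a neighborhood of a small closed polydisc $\DD\subset\C^g$ to $U$, with $\pi(0)=f_0$. We require that on $\DD^*=\{t_1\cdots t_g\ne0\}$ it is a local biholomorphism into $\{D\ne0\}$, and that the monodromy of $H^1(C_{\pi(t)})$ is unipotent. Resolution of singularities, followed by substitutions $t_j\mapsto t_j^m$, provides a family of charts. The fiber of a resolution over $f_0$ is compact, so however we shrink these charts, finitely many of them cover a neighborhood of $f_0$. We shrink charts without further comment.

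Put $z_j=\frac1{2\pi\ii}\log t_j$ with $0\le\Re z_j<1$, and $v_j=\Im z_j\ge1$. We use the nilpotent orbit theorem in weight one \cite{Schmid} in the following form. There are flat real coordinates $(p,q)\in\R^g\times\R^g$ on $H^1$ in which
\[
\langle(p,q),(\tilde p,\tilde q)\rangle=p\cdot\tilde q-q\cdot\tilde p,
\]
the $j$-th monodromy is $(p,q)\mapsto(p,q+B_jp)$, and the holomorphic forms are given by $q=\tau p$, where
\[
\tau=\tau_0(t)+\sum_jz_jB_j .
\]
Here $\tau_0$ is symmetric and holomorphic on $\DD$, and the $B_j$ are real, symmetric and positive semidefinite. Write $\tau=\tau_R+\ii M$. Then $\tau_R$ is bounded and $1\lesssim M\lesssim\sum v_j$, where the lower bound is the minimum principle. The Hodge norm is
\begin{equation}\label{hodge}
\|(p,q)\|^2=(q-\tau_Rp)\cdot M^{-1}(q-\tau_Rp)+p\cdot Mp .
\end{equation}

For every $t\in\DD$, specialization to neighboring points of $\DD^*$ embeds $H^1(C_{\pi(t)},\R)$ in $\R^{2g}$. It sends integral classes into a fixed lattice. From now on, $(p,q)$ denotes the coordinates of $W(\pi(t))$ for $t\in\DD^*$.

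\begin{lemma}\label{coordinates}
The functions $p$ and $q'=q-\sum z_jB_jp$ extend holomorphically to $\DD$ and vanish at $0$, and $B_jp$ is divisible by $t_j$. Extend $q$ to $\DD$ by setting $z_jB_jp=0$ where $t_j=0$. Then $W(\pi(t))$ has coordinates $(p(t),q(t))$ for all $t\in\DD$.
\end{lemma}
\begin{proof}
Since $W$ is single-valued, so are $p$ and $q'$. The Hodge norm of $W$ is at most the $L^2$ norm of $\alpha$ on $C_f$, which is bounded. By \eqref{hodge}, $p$ and $q'$ grow at most logarithmically, so they extend. Equation \eqref{GM} says that $dq=\tau\,dp$, that is,
\begin{equation}\label{horizontal}
dq'+\sum_jB_jp\,\frac{dt_j}{2\pi\ii t_j}=\tau_0\,dp .
\end{equation}
Hence $t_j$ divides $B_jp$, and $(p,q)\to(p(0),q'(0))$ as $t\to0$.

To compute this limit, restrict to the disc $t_1=\dots=t_g$. After a base change, take a semistable model of the family which maps holomorphically to $S$. Along the positive real axis, every flat homology class is represented by cycles of bounded length that converge to a cycle of the nodal central fiber. The image of this limit lies in $C_{f_0}$, where $\alpha$ has no periods. So the limit of $(p,q)$ is $0$.

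For the last assertion, apply what we have just proved with base point $\pi(t)$ and the chart recentered at $t$. The two functions $W$ differ by $\spe W(\pi(t))$.
\end{proof}

Combining Lemma \ref{coordinates} with \eqref{rW} and the injectivity of $\spe$, we obtain the following.

\begin{corollary}\label{continuity}
If $f_n\to f_0$ and $r(f_n)=\spe\delta_n$ with $\delta_n\in H^1(C_{f_0},\R)$, then $\delta_n\to r(f_0)$.
\end{corollary}

\subsection{Proof of Theorem \ref{positivity}}

Principalize the ideal generated by the components of $p$ and $q'$. This replaces our charts by new ones, in which
\[
(p,q')=t^a(e,e'),\qquad (e(0),e'(0))\ne0 .
\]
The multi-index $a$ is nonzero by Lemma \ref{coordinates}. Fix $j$ with $a_j>0$. Evaluating \eqref{horizontal} on $t_j\partial_j$, dividing by $t^a$ and setting $t=0$ gives
\begin{equation}\label{leading}
e'(0)=\tau_0(0)e(0)-\frac{B_je(0)}{2\pi\ii a_j}.
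\end{equation}
In particular $e(0)\ne0$.

By Proposition \ref{potential} and \eqref{rW}, we have $dQ=\langle\Re\nabla W,\Im W\rangle$ on $\DD^*$. Therefore $2dQ=dP+\Im\phi$, where
\begin{align*}
P&=\langle\Re W,\Im W\rangle=|t^a|^2\Big(\Im(e'\cdot\bar e)+\sum_kv_k\,e\cdot B_k\bar e\Big),\\
\phi&=\langle\nabla W,W\rangle=t^{2a}\Big(de\cdot e'-e\cdot de'-\sum_k(e\cdot B_ke)\frac{dt_k}{2\pi\ii t_k}\Big).
\end{align*}
The form $\phi$ is holomorphic on $\DD$ by Lemma \ref{coordinates}. It is closed, because its imaginary part is, and it restricts to zero on $\{t_j=0\}$. Integrating in $t_j$, its primitive vanishing at $0$ is
\[
\Psi=t^{2a}\Big(-\frac{e(0)\cdot B_je(0)}{4\pi\ii a_j}+o(1)\Big).
\]
Both $Q\circ\pi$ and $P$ tend to $0$ at the origin, so $2Q\circ\pi=P+\Im\Psi$. There are two cases.

If $B_ke(0)\ne0$ for some $k$, then $P/|t^a|^2\to\infty$ as $t\to0$, while $\Psi/|t^a|^2$ is bounded.

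If $B_ke(0)=0$ for all $k$, then $\Psi=o(|t^a|^2)$. Moreover, by \eqref{leading},
\[
\Im\big(e'(0)\cdot\bar e(0)\big)=e(0)\cdot\Im\tau_0(0)\,\bar e(0)=\lim_{t\to0}e(0)\cdot M\bar e(0)>0 .
\]

In both cases $Q\circ\pi\gtrsim|t^a|^2$ on $\DD^*$, and hence on $\DD$ by continuity.

It remains to see that $t^a=0$ implies $\pi(t)=f_0$. Let $a_j>0$. For a coordinate direction other than $t_j$, the squared length $dp\cdot M\,d\bar p$ tends to zero as $t_j\to0$ with the other coordinates fixed and nonzero. By Lemma \ref{euclid}, $\pi$ is constant on $\{t_j=0\}$. This completes the proof. \qed

\section{The quiver point}\label{quiver}

\begin{definition}
A continuous function $F$ on a manifold is \emph{simple} at a point $z$ if one of the following holds:
\begin{itemize}
\item $z$ is a strict local minimum of $F$;
\item $z$ has arbitrarily small open neighborhoods whose intersections with $\{F<F(z)\}$ are nonempty and connected.
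\end{itemize}
\end{definition}

A proper nonnegative function on a connected manifold which is simple everywhere has a unique local minimum (Lemma \ref{topology}). We prove that $K$ is simple by an induction which requires a more general statement.

A \emph{potential} is a function $F$ on an open subset of $\B$ which near each point $f_0$ has the form $K-\Re u_\xi+\text{const}$, with $\xi\in H^1(C_{f_0},\R)$. The class $\xi$ is unique by Lemma \ref{submersion}, and we put $r_F(f_0)=r(f_0)-\xi$. Thus
\begin{equation}\label{expansion}
F-F(f_0)=\Re u_{r_F(f_0)}+Q\qquad\text{near }f_0 .
\end{equation}

A \emph{slice} is a subset $L\subset\B$ which near each of its points $f_0$ is defined by the equations $\Re u_\delta=0$, where $\delta$ ranges over a subspace $A_{f_0}\subset H^1(C_{f_0},\R)$. By Lemma \ref{submersion}, it is a submanifold of codimension $\dim A_{f_0}$. At nearby points $f\in L$ we have $A_f=\spe A_{f_0}$.

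\begin{proposition}\label{slices}
The restriction of a potential $F$ to a slice $L$ is simple at every point $f_0$. It has a local minimum at $f_0$ if and only if $r_F(f_0)\in A_{f_0}$.
\end{proposition}
\begin{proof}
We use induction on $\dim L$. Write $\delta=r_F(f_0)$ and $A=A_{f_0}$, and assume $F(f_0)=0$. If $\delta\in A$, then $F=Q$ on $L$, and Theorem \ref{positivity} gives a strict local minimum.

Suppose that $\delta\notin A$. By Lemma \ref{submersion}, $c=-\Re u_\delta$ is part of a coordinate system on $L$, and its level sets are slices of smaller dimension. We have $F=Q-c$.

Choose a small compact product neighborhood $G=[-\epsilon,\epsilon]\times E$ of $f_0$ in $L$, with $E$ a closed ball, on which $Q$ is positive away from $f_0$. Let $0<\rho<\min_{\partial G}Q$. Choose a smaller open ball $E'$, and then $0<\epsilon'<\min(\epsilon,\rho)$, such that
\[
(-\epsilon',\epsilon')\times E'\subset\{Q<\rho\},\qquad G\cap\{Q<\epsilon'\}\subset[-\epsilon,\epsilon]\times E' .
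\]
For $|c|<\epsilon'$, let $L_c$ be the component of $\{Q<\rho\}\cap(\{c\}\times E)$ that contains $\{c\}\times E'$. By induction, $Q$ is simple on $L_c$. By Lemma \ref{topology}, it has a unique local minimum $f^c$ on $L_c$, and the set
\[
\{F<0\}\cap(\{c\}\times E')=\{Q<c\}\cap L_c
\]
is connected. This set is empty for $c\le0$. We claim that it is nonempty for all small $c>0$.

For small $c$, the point $f^c$ is the unique minimizer of $Q$ on the compact set $\{c\}\times E$. It therefore depends continuously on $c$, and $f^0=f_0$. By induction,
\[
r_F(f^c)=\spe(a_c+\lambda_c\delta)\qquad\text{with }a_c\in A,\ \lambda_c\in\R .
\]
Corollary \ref{continuity} shows that $\lambda_c\to1$ as $c\to0$. Apply \eqref{expansion} and Theorem \ref{positivity} at the base point $f^c$. For $c'$ near $c$ this gives
\[
F(f^{c'})-F(f^c)\ge\lambda_c(c-c').
\]
For small $c>0$, the right side is positive when $c'<c$. So the maximum of $c'\mapsto F(f^{c'})$ on $[0,c]$ is attained only at $0$. Hence $F(f^c)<0$, which proves the claim.

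For small $c_0>0$, the open set $\{F<0\}\cap((-c_0,c_0)\times E')$ now projects onto $(0,c_0)$ with connected fibers. It is therefore nonempty and connected, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take $F=K$ and $L=\B$ in Proposition \ref{slices}. Then $K$ is simple everywhere, and its local minima are the zeros of $r$. Since $K$ is proper, Lemma \ref{topology} shows that there is exactly one such point $f_*$. It is the global minimum of $K$.
\end{proof}

In many cases the quiver point can be written down.

\begin{proposition}\label{examples}
Let $f=P_0(x)+x^my^nP_1(x)$, where $n\ge1$ and $P_0,P_1$ are coprime monic polynomials with simple roots of modulus one. Then $C_f$ is smooth, and $f=f_*$ for its boundary datum. Every lattice triangle or trapezoid, including every parallelogram, is equivalent to the Newton polygon of such an $f$.
\end{proposition}
\begin{proof}
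The edge polynomials are $P_0$, $P_1$ and two binomials, so they form a boundary datum. At a singular point both $P_0$ and $P_1$ would vanish, so the curve is smooth. On $Z_f$ we have $y^n=-x^{-m}P_0/P_1$. Hence $n\eta=\sum\pm\,d\mathcal D(x/a)$, where $a$ runs over the roots of $P_0P_1$ and $\mathcal D$ is the Bloch-Wigner dilogarithm. Thus $r(f)=0$. For the last assertion, make one side of the triangle, or the two parallel sides of the trapezoid, horizontal.
\end{proof}

\section{Rays and global coordinates}\label{rays}

\subsection{Existence of rays}

\begin{proposition}\label{local}
Every $f_0\in\B$ has an arbitrarily small ball $G'$ around it with the following property. For every $\xi\in H^1(C_{f_0},\R)$ near $r(f_0)$, there is exactly one $\sigma(\xi)\in G'$ with $r(\sigma(\xi))=\spe\xi$. The map $\sigma$ is continuous.
\end{proposition}
\begin{proof}
Let $G$ be a closed ball around $f_0$ on which $Q$ is positive away from $f_0$. Let $0<\rho<\min_{\partial G}Q$, and let $G'\subset G\cap\{Q<\rho/2\}$ be an open ball around $f_0$. For $\xi$ near $r(f_0)$, the potential $F=Q-\Re u_{\xi-r(f_0)}$ is greater than $\rho$ on $\partial G$ and less than $\rho$ on $G'$.

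By Proposition \ref{slices}, the local minima of $F$ are the solutions of $r(f)=\spe\xi$. Lemma \ref{topology}, applied to the component of $\{F<\rho\}$ containing $G'$, shows that $G'$ contains at most one of them. The minimizers of $F$ on $G$ tend to $f_0$ as $\xi\to r(f_0)$, so $G'$ contains exactly one. A unique minimizer on a compact set depends continuously on the parameters.
\end{proof}

By transitivity of specialization, $s\mapsto\sigma(sr(f_0)/s_0)$ is a ray passing through $f_0$ at time $s_0$. By Proposition \ref{local}, it is locally the only one. This proves the existence and uniqueness of maximal rays.

\subsection{The speed of a ray}

A dot denotes the derivative with respect to $\log s$.

\begin{lemma}\label{speed}
Outside a locally finite set of values of $s$, a ray is $C^1$ and satisfies the following estimates. The constants do not depend on the ray.
\begin{enumerate}
\item We have $0\le\dot K\lesssim1+K$ on $\B$, and $|\dot f|^2\lesssim\dot K$ on bounded subsets of $\B$.
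\item If $\delta=r(f_0)\ne0$, then in a neighborhood of $f_0$ we have
\[
\Re\dot u_\delta>0\qquad\text{and}\qquad\Re\dot u_\delta\gtrsim\frac1{\log(1/|u_\delta|)} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Step 1.} Near $s_0$, the graph of a ray is the set of $(s,f)$ with $f\in G'$ and $r(f)=(s/s_0)\spe r(f_{s_0})$. In a chart at $f_{s_0}$ this condition reads $\Im(p,q)=(s/s_0-1)r(f_{s_0})$. By Lemma \ref{coordinates}, the ray is therefore locally definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. We use definable choice and the fact that definable functions of one variable are piecewise $C^1$ \cite{DM}.

It follows that, away from a locally finite set of times, the part of a ray near any given $f_0$ lifts to $C^1$ arcs $t(s)$ in charts at $f_0$. On each arc, the set $J=\{j:t_j=0\}$ is constant and the $z_j$ with $j\notin J$ are continuous. The coordinates of $r(f_s)/s$ are constant along the arc, so
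\begin{equation}\label{rayeq}
\Im(\dot p,\dot q)=r=r(f_0)+\Im(p,q).
\end{equation}

{\bf Step 2.} Move the arc into $\DD^*$ by setting $t_j=\epsilon$ for $j\in J$. The terms $z_jB_jp$ with $j\in J$, and their derivatives along the arc, are $O(\epsilon\log\epsilon)$. Hence $(p,q)$ and $(\dot p,\dot q)$ converge locally uniformly to their values on the original arc as $\epsilon\to0$. By Proposition \ref{potential} and \eqref{rayeq},
\[
\dot K=\langle\Re(\dot p,\dot q),r\rangle=\langle\Re(\dot p,\dot q),\Im(\dot p,\dot q)\rangle .
\]
The last expression is the limit of the squared special K\"ahler speed of the moved arc. Lemma \ref{euclid} gives $|\dot f|^2\lesssim\dot K$. The Cauchy-Schwarz inequality, applied to the middle expression on the moved arc, gives $\dot K\lesssim\dot K^{1/2}(1+K)^{1/2}$. This proves (1).

{\bf Step 3.} On the original arc we have $B_j\dot p=0$ for $j\in J$. By \eqref{horizontal}, $\dot q=\tau'\dot p$, where
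\[
\tau'=\tau_0(t)+\sum_{j\notin J}z_jB_j+\ii\sum_{j\in J}v_jB_j
\]
and the numbers $v_j$, $j\in J$, are arbitrary. Take them large but finite. Then $\tau'$ is arbitrarily close to the period matrix at a neighboring point of $\DD^*$, so $\Re\tau'$ is bounded and $M=\Im\tau'\gtrsim1$. Use the inner product \eqref{hodge} defined by $\tau'$, and put $\varepsilon=\Im(p,q)$. By \eqref{rayeq},
\[
\Re\dot u_\delta=\langle\Re(\dot p,\dot q),\delta\rangle=(\delta+\varepsilon,\delta).
\]
By Lemma \ref{coordinates}, both $|\varepsilon|$ and $\|\varepsilon\|$ tend to zero as $t\to0$, uniformly in our choices.

Write $\delta=(p_\delta,q_\delta)$. If $p_\delta\ne0$, then $\|\delta\|\gtrsim1$, and so $\Re\dot u_\delta\gtrsim1$.

If $p_\delta=0$, put $m=q_\delta\cdot M^{-1}q_\delta>0$. Lemma \ref{matrix}(1) gives
\[
\Re\dot u_\delta=(q_\delta+o(1))\cdot M^{-1}q_\delta\ge m/2 .
\]
It remains to treat the case where $m$ is small. By Lemma \ref{matrix}(2), $q_\delta$ then lies in the sum of the images of certain $B_j$ with $v_j\gtrsim1/m$. For these indices, $t_j=0$ or $|t_j|=e^{-2\pi v_j}$. Since $u_\delta=p\cdot q_\delta$ and $t_j$ divides $B_jp$, we obtain $\log(1/|u_\delta|)\gtrsim1/m$. This proves (2).
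\end{proof}

\begin{corollary}\label{limit}
A ray stays in a compact subset of $\B$ while $s$ is bounded above. If it is defined for all small $s>0$, then $f_s\to f_*$ as $s\to0$.
\end{corollary}
\begin{proof}
The first assertion follows from Lemma \ref{speed}(1) and the properness of $K$. The same lemma shows that $\int|\dot f|^2\,d\log s$ converges at $s=0$.

Suppose that $f_{s_n}\to f_0\ne f_*$ for a sequence $s_n\to0$. Then $f_s\to f_0$ uniformly on the intervals $[s_n/2,s_n]$. Put $\delta=r(f_0)\ne0$ and $\Lambda(b)=\int_0^b\log(1/|b'|)\,db'$. By Lemma \ref{speed}(2), $\Re u_\delta$ is strictly increasing on these intervals, and $\Lambda(\Re u_\delta)$ increases by at least a fixed positive amount on each of them. This contradicts the fact that $u_\delta\to0$ there.
\end{proof}

\subsection{Completeness}

\begin{proposition}\label{integral}
If $r(f)\in\hbar H^1(C_f,\Z)$ for some $\hbar>0$, then $f$ is complete.
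\end{proposition}
\begin{proof}
Specialization preserves and detects integrality, so $\xi_s=r(f_s)/(\hbar s)$ is integral along the whole maximal ray. Suppose that its interval of definition has an endpoint $s_0\in(0,\infty)$. By Corollary \ref{limit}, there is a sequence $s_n\to s_0$ such that $f_{s_n}$ converges to some $f_0\in\B$. Passing to a subsequence, we may assume that $f_{s_n}=\pi(t_n)$ in a chart at $f_0$, with $t_n\to0$.

By Lemma \ref{coordinates}, the coordinates of $\xi_{s_n}$ converge to those of $r(f_0)/(\hbar s_0)$. They lie in a fixed lattice, so they are eventually equal to this limit. Thus $r(f_{s_n})=(s_n/s_0)\spe r(f_0)$ for large $n$. By Proposition \ref{local}, $f_{s_n}$ lies on the ray passing through $f_0$ at time $s_0$. That ray extends ours beyond $s_0$, contradicting maximality.
\end{proof}

\begin{proposition}\label{generic}
Almost every $f\in\B$ is complete, and its ray consists of smooth curves.
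\end{proposition}
\begin{proof}
On $\{D\ne0\}$, the rays are the trajectories, with time $\log s$, of the vector field $X$ defined by $\Im\omega_X=r$. By \eqref{GM}, its flow multiplies the measure $\mu$ by $s^{2g}$. Its length $\|X\|=\|r\|$ is bounded on bounded sets.

Put $\psi=-\log|D|$. We claim that $\|d\psi\|$ is $\mu$-integrable near every point of $\B$. In a chart, $D\circ\pi$ is a monomial times a unit, and the metric is $dp\cdot M\,d\bar p$. Let $\mathcal J=\partial p/\partial t$. The density of $\|d\psi\|\,d\mu$ with respect to Lebesgue measure is at most a constant times
\[
|\mathcal J^{-1}|\,|\det\mathcal J|^2\det M\sum_j|t_j|^{-1}\lesssim\Big(\sum_jv_j\Big)^g\sum_j|t_j|^{-1}.
\]
This is integrable, which proves the claim.

Let $G\subset\B$ be compact and let $b>0$. By Corollary \ref{limit}, the trajectories starting in $G$ stay in one compact set $G_1$ for $|\log s|\le b$, as long as they are defined. Let $\operatorname{Var}(f)$ be the total variation of $\psi$ along this part of the trajectory of $f$. Fubini's theorem gives
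\[
\int_G\operatorname{Var}(f)\,d\mu\le2b\,e^{2gb}\int_{G_1}\|X\|\,\|d\psi\|\,d\mu<\infty .
\]
So for almost every $f\in G$, the trajectory stays in a compact subset of $\{D\ne0\}$, and is therefore defined for all $|\log s|\le b$. Now let $G$ and $b$ grow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Part (2) follows from Propositions \ref{local}, \ref{integral} and \ref{generic} and Corollary \ref{limit}.

Suppose that $C_{f_*}$ is smooth. Then $r$ identifies a neighborhood of $f_*$ with a ball around $0$ in $H^1(C_{f_*},\R)$, and in this ball the rays are the maps $s\mapsto s\xi$. The ray of a complete point $f$ lies in this ball for all small $s$, and $\Phi(f)$ is the corresponding vector $\xi$. By uniqueness of rays, $\Phi$ is injective.

The image of $\Phi$ consists of those $\xi$ for which the ray $s\mapsto s\xi$ extends to $(0,\infty)$. This set is invariant under positive scaling. By Proposition \ref{generic} it has full measure near $0$, and hence everywhere. By Proposition \ref{integral} it contains $\hbar H^1(C_{f_*},\Z)$.

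Finally, every $f$ with $r(f)\in\hbar H^1(C_f,\Z)$ is complete. The class $r(f_s)/(\hbar s)$ is integral either at every point of a ray or at none. This gives the asserted bijection.
\end{proof}

\appendix

\section{Functions without mountain passes}

\begin{lemma}\label{topology}
Let $L$ be a connected manifold and $b\le\infty$. Let $F:L\to(-\infty,b)$ be continuous and simple at every point, with $\{F\le c\}$ compact for all $c<b$. Then $F$ has exactly one local minimum, and $\{F<c\}$ is connected or empty for all $c<b$.
\end{lemma}
\begin{proof}
Every component of $\{F<c\}$ contains a local minimum, so it suffices to prove uniqueness. Local minima are strict, because $F$ is simple. Suppose that $z\ne z'$ are two of them. Let $c<b$ be the infimum of the numbers $c'$ such that $z$ and $z'$ lie in one component of $\{F\le c'\}$.

A decreasing intersection of compact connected sets is connected, so $z$ and $z'$ lie in one component $E$ of $\{F\le c\}$. A strict local minimum with value $c$ is isolated in $\{F\le c\}$, so $E$ contains no such point. In particular $F(z),F(z')<c$.

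By simplicity, each point of $E$ lies in the closure of exactly one component of $\{F<c\}$, and this component is locally constant on $E$. Hence $z$ and $z'$ lie in one component of the open set $\{F<c\}$. A path joining them in this set contradicts the definition of $c$.
\end{proof}

\section{An estimate for degenerating period matrices}

\begin{lemma}\label{matrix}
Fix positive semidefinite real symmetric matrices $B_1,\dots,B_g$ and a nonzero vector $b\in\R^g$. Consider symmetric matrices $M=M_0+\sum v_jB_j$ with $M_0$ bounded, $v_j\ge1$ and $M\gtrsim1$. Put $m=b\cdot M^{-1}b$. Then:
\begin{enumerate}
\item $|M^{-1}b|\lesssim m$;
\item if $m$ is sufficiently small, then $b\in\sum_{j\in I}\operatorname{im}B_j$ for a set $I$ of indices that all satisfy $v_j\gtrsim1/m$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many orderings, so we may assume $v_1\ge\dots\ge v_g$. Put $v_{g+1}=1$, $B_{g+1}=\mathrm{Id}$ and $E_j=\sum_{i\le j}\operatorname{im}B_i$. Choose an orthonormal basis adapted to this flag. Give the basis vectors in $E_j\cap E_{j-1}^\perp$ the weight $v_j$, and let $H$ be the diagonal matrix of these weights.

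The matrix $B_i$ vanishes on $E_i^\perp$. So each entry of $M$ is bounded by a constant times the smaller of its two weights. Consequently $H^{-1}M$ is bounded and $M\lesssim H$.

On the other hand, $M\gtrsim1$ and the boundedness of $M_0$ give $M\gtrsim v_j(B_1+\dots+B_j)$ for every $j\le g+1$. Hence $M\gtrsim H$, and $\det(H^{-1}M)\gtrsim1$. By Cramer's rule, $M^{-1}H$ is bounded.

Let $k$ be minimal with $b\in E_k$. Then
\[
|M^{-1}b|\lesssim|H^{-1}b|\lesssim\frac1{v_k}\lesssim b\cdot H^{-1}b\lesssim m ,
\]
which proves (1). If $m$ is small, then $v_k>1$, so $k\le g$. Then (2) holds with $I=\{1,\dots,k\}$.
\end{proof}

\end{document}
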